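\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[A lower bound for the categorification problem]{A superpolynomial lower bound for the categorification problem of fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under the Exponential Time Hypothesis, no polynomial-time algorithm decides whether a fusion ring is the Grothendieck ring of a complex fusion category. More precisely, for rings of Frobenius--Perron dimension $N$ and any $\eta>0$, time $\exp((\log N)^{2-\eta})$ is not enough. The same holds for pivotal, spherical and unitary categorification. The hard instances are graded extensions of the group ring of an elementary abelian group.
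\end{abstract}

\maketitle

\section{Introduction}

A \emph{fusion ring} is a ring with a finite $\Z$-basis containing $1$, nonnegative structure constants, and an anti-involution $*$ permuting the basis, such that the coefficient of $1$ in $xy$ is $\delta_{y,x^*}$ for all basis elements $x,y$. A \emph{complex categorification} of it is a fusion category over $\mathbb{C}$ having it as Grothendieck ring \cite{EGNO}. The \emph{categorification problem} asks whether a given fusion ring admits one. It is decidable, since it amounts to the solvability of a finite polynomial system built on the pentagon equations \cite{DHW}. In practice that system is too large, and one relies on necessary conditions which can be read off the ring: cyclotomicity \cite{ENO05}, the arithmetic of formal codegrees \cite{Ost}, positivity in the unitary case \cite{LPW}, or the consistency of a few selected pentagon equations \cite{LPRV}.

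Could a longer list of such tests solve the problem? This paper shows that no efficient test does, unless the Exponential Time Hypothesis (ETH) fails. Recall that ETH asserts that, for some $c>0$, $3$-SAT in $n$ variables cannot be solved in time $2^{cn}$ \cite{IPZ}.

We measure a fusion ring by its Frobenius--Perron dimension $N$. If the rank is $r$ and the largest structure constant is $m$, then $r,m\le N\le r^3m^2$. So a running time is polynomial in $N$ exactly when it is polynomial in the length of the multiplication table written in unary.

\begin{theorem}\label{thm:main}
Assume ETH, and let $0<\eta\le 1$. No algorithm decides in time $\exp(O((\log N)^{2-\eta}))$ whether a fusion ring of Frobenius--Perron dimension $N$ admits a complex categorification. In particular, the categorification problem is not in $\mathsf{P}$. The same holds for pivotal, spherical, unitary and group-theoretical categorification.
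\end{theorem}

Some complexity assumption is needed at present. The polynomial system above has size polynomial in $N$, so the problem lies in $\mathsf{PSPACE}$ by \cite{Can}, and an unconditional proof would separate $\mathsf{P}$ from $\mathsf{PSPACE}$. Theorem \ref{thm:main} follows from the unconditional statement below. Both are proved in Subsection \ref{sub:proof}.

\begin{theorem}\label{thm:reduction}
For every $\epsilon>0$ there is an algorithm with the following property. Given a graph $\Delta$ with $\nu$ vertices and maximum degree at most $4$, it runs in time $\exp(O(\nu^{1/2+\epsilon}))$, and either correctly reports that $\Delta$ is not $3$-colorable, or outputs a fusion ring $R$ with $\FPdim(R)\le\exp(O(\nu^{1/2+\epsilon}))$ for which the following are equivalent:
\begin{itemize}
\item[(a)] $\Delta$ is $3$-colorable,
\item[(b)] $R$ admits a complex categorification,
\item[(c)] $R$ admits a unitary group-theoretical categorification.
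\end{itemize}
The ring $R$ is faithfully graded by a finite group, and its trivial component is the group ring of an elementary abelian $11$-group.
\end{theorem}

We know of no earlier lower bound for the categorification problem of fusion rings. Our rings are relatives of those of Tambara and Yamagami \cite{TY}. Their categorifications involve a bilinear form on an abelian group $A$, that is, about $(\log|A|)^2$ bits which the fusion rules do not record. We arrange the fusion rules so that they impose a hard system of conditions on such a form, without revealing a solution. The categorical tools are the action of the grading group on the center of the trivial component \cite{ENO10,GNN}, and the description of bimodule categories over $\VVec_A$ by Lagrangian correspondences \cite[\S 10]{ENO10}.

In \S\ref{sec:crit} we turn the categorification of these rings into linear algebra. In \S\ref{sec:graphs} we encode a coloring problem on $\nu$ vertices in a matrix of size about $\sqrt{\nu}$, and in \S\ref{sec:ring} we build the ring. Finally, \S\ref{sec:OQ} contains observations and questions.

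\tableofcontents

\section{A linear categorification criterion}\label{sec:crit}

In this section $p$ is an odd prime, $G$ is a finite group with identity $e$, and $A$ is a finite-dimensional $\F_p$-vector space. We write $[a]$ for the element of $\Z[A]$ given by $a\in A$. We fix a primitive $p$th root of unity, and use it to identify the group of $p$th roots of unity with $\F_p$, and the character group of $A$ with $A^*$.

\subsection{Rings with prescribed commutation relations}

Let $\Lambda=(\Lambda_g)_{g\in G}$ be a family of subspaces of $A\oplus A$, and put
$$S_g=\{a\in A : (a,0)\in\Lambda_g\}.$$

\begin{definition}
A \emph{$\Lambda$-ring} is a fusion ring faithfully graded by $G$, with trivial component $\Z[A]$, such that for every basis element $x$ of degree $g$,
$$[a]\,x=x\,[b]\iff (a,b)\in\Lambda_g .$$
\end{definition}

Consider any faithfully $G$-graded fusion ring with trivial component $\Z[A]$. If $x,y$ are basis elements of the same degree, then $yx^*$ contains some $[a]$, so $y=[a]x$. Thus $A$ acts transitively on the basis elements of each degree. As $A$ is abelian, the ring is a $\Lambda$-ring for a unique $\Lambda$. The stabilizer of a basis element of degree $g$ is $S_g$. For each $b$ there are exactly $|S_g|$ elements $a$ with $(a,b)\in\Lambda_g$, so
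\begin{equation}\label{eq:size}
|\Lambda_g|=|A|\,|S_g|.
\end{equation}
Let $\langle\ ,\ \rangle$ be the inner product for which the basis is orthonormal. The coefficient of $[a]$ in $x[b]x^*$ is $\langle [a]x,x[b]\rangle$. Hence, for a basis element $x$ of degree $g$,
\begin{equation}\label{eq:conj}
x\,[b]\,x^*=\sum_{a\,:\,(a,b)\in\Lambda_g}[a].
\end{equation}
In particular $\FPdim(x)^2=|S_g|$, and the ring has Frobenius--Perron dimension $|G||A|$.

\begin{lemma}\label{lem:unique}
Suppose that $G$ has a central involution $\zeta$ with $\Lambda_\zeta=\{(a,-a):a\in A\}$. Then there is at most one $\Lambda$-ring up to isomorphism. In time polynomial in $|G||A|$, one can decide whether it exists and, if so, compute its multiplication table.
\end{lemma}

\begin{proof}
Let $R$ be a $\Lambda$-ring and $t$ a basis element of degree $\zeta$. By \eqref{eq:conj}, $t$ is invertible and $t[b]t^{-1}=[-b]$. The basis element $t^2$ has degree $e$ and commutes with $t$, so $t^2=1$ because $p$ is odd. Conjugation by $t$ is therefore an involutive automorphism $\alpha$ of $R$. It permutes the basis and preserves degrees.

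The number of basis elements of degree $g$ is odd, so $\alpha$ fixes one of them, say $x_g$. It fixes no other one, since $\alpha([a]x_g)=[-a]x_g$, and $2a\in S_g$ implies $a\in S_g$. The basis of $R$ consists of the $[a]x_g$ with $g\in G$ and $a\in A/S_g$.

Fix $g,h\in G$, and put $y=x_gx_h$. Applying \eqref{eq:conj} twice gives $yy^*=\kappa\sum_{a\in B}[a]$, where
$$B=\{a : (a,b)\in\Lambda_g\text{ for some }b\in S_h\},\qquad \kappa=|\{b\in S_h : (0,b)\in\Lambda_g\}|.$$
So $\langle[a]y,y\rangle$ equals $\kappa=\langle y,y\rangle$ for $a\in B$, and $0$ for $a\notin B$. In the first case $[a]y=y$. In the second case $[a]y$ and $y$ have disjoint supports. It follows that $S_{gh}\subseteq B$, and that $y$ is a multiple of the sum of one $B$-orbit of basis elements. This orbit is $\alpha$-stable and has odd size, so it contains $x_{gh}$. Therefore
\begin{equation}\label{eq:table}
([a]x_g)([b]x_h)=\sqrt{\frac{\kappa\,|S_{gh}|}{|B|}}\ \sum_{c\in B/S_{gh}}[a+b'+c]\,x_{gh},
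\end{equation}
where $b'$ is any element with $(b',b)\in\Lambda_g$. The right-hand side depends only on $\Lambda$, which proves uniqueness.

The algorithm tries to write down the table \eqref{eq:table}, on at most $|G||A|$ basis elements, and checks directly that it defines a $\Lambda$-ring. If the formula does not make sense, or if the check fails, then no $\Lambda$-ring exists.
\end{proof}

\subsection{The action on the Drinfeld center}

Let $\mC=\bigoplus_{g\in G}\mC_g$ be a faithfully graded complex fusion category, and let $\mZ$ be the Drinfeld center of $\mC_e$. We use the following facts \cite[\S 5.1 and Theorem 6.1]{ENO10}; see also \cite{GNN}. Each $\mC_g$ is an invertible $\mC_e$-bimodule category. The assignments $w\mapsto w\otimes-$ and $w\mapsto-\otimes w$ are both equivalences from $\mZ$ to the category of bimodule endofunctors of $\mC_g$. They define a braided autoequivalence $T_g$ of $\mZ$, characterized by isomorphisms of bimodule functors
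\begin{equation}\label{eq:Tg}
T_g(w)\otimes-\ \simeq\ -\otimes w\qquad\text{on }\mC_g,
\end{equation}
and $T_gT_h\simeq T_{gh}$.

Assume that the Grothendieck ring of $\mC$ is a $\Lambda$-ring. The simple objects of $\mZ$ lying over multiples of the unit object are given by the characters of $A$, so they form the group $L=A^*$. The double braiding of $\ell\in L$ with an object of $\mZ$ acts by $\ell(a)$ on its component of type $a\in A$. In particular, the subcategory spanned by $L$ is its own centralizer.

\begin{lemma}\label{lem:center}
In this situation, the following hold.
\begin{itemize}
\item[(1)] Every element of $L\cap T_g(L)$ vanishes on $S_g$.
\item[(2)] If the subspaces $S_g$ span $A$, then $\mZ$ is pointed, and its simple objects form an $\F_p$-vector space.
\item[(3)] If $\mZ$ is pointed, then for $\ell,\ell'\in L$,
$$\ell'=T_g(\ell)\iff \ell'(a)=\ell(b)\ \text{ for all }(a,b)\in\Lambda_g.$$
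\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\ell'=T_g(\ell)$ with $\ell,\ell'\in L$. Both sides of \eqref{eq:Tg} then have the identity as underlying functor. The left module structure of $-\otimes\ell$ is trivial, and that of $\ell'\otimes-$ is given by the character $\ell'$. So the isomorphism \eqref{eq:Tg} is a family of nonzero scalars $s_Y$, indexed by the isomorphism classes of simple objects $Y$ of $\mC_g$, such that $s_{a\otimes Y}/s_Y$ is the root of unity given by $\pm\ell'(a)$. For $a\in S_g$ this ratio is $1$.

(2) Let $\mathcal D$ be the fusion subcategory of $\mZ$ generated by all the $T_g(L)$. Its centralizer $\mathcal{D}'$ is spanned by $\bigcap_gT_g(L)$, which is trivial by (1). As $\mZ$ is nondegenerate, $\FPdim(\mathcal D)\FPdim(\mathcal D')=\FPdim(\mZ)$ by \cite[Theorem 3.14]{DGNO}, so $\mathcal D=\mZ$. Thus the braided category $\mZ$ is generated by invertible objects of order dividing $p$.

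(3) Let $W$ be the group of simple objects of $\mZ$. It has order $|A|^2$, and the forgetful functor gives a homomorphism $\pi:W\to A$ with kernel $L$. By \eqref{eq:Tg}, the homomorphism
$$W\to A\oplus A,\qquad w\mapsto(\pi T_g(w),\pi(w)),$$
takes values in $\Lambda_g$. Its kernel $L\cap T_g^{-1}(L)$ has order at most $|A|/|S_g|$ by (1). So its image has order at least $|A||S_g|$, and equals $\Lambda_g$ by \eqref{eq:size}.

Now the double braiding of $T_g(w)$ with $\ell'$ is $\ell'(\pi T_g(w))$, and its double braiding with $T_g(\ell)$ is $\ell(\pi(w))$. By nondegeneracy, $\ell'=T_g(\ell)$ if and only if these agree for all $w$.
\end{proof}

\subsection{The criterion}

Let $L=A^*$, and let $\Sigma=(\Sigma_g)_{g\in G}$ be a family of subspaces of $L\oplus L$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_g=\{(a,b)\in A\oplus A : \ell'(a)=\ell(b)\text{ for all }(\ell',\ell)\in\Sigma_g\}.
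\end{equation}
Then $\Sigma_g$ and $\Lambda_g$ determine each other, and $S_g$ is the annihilator of the first projection $\pr_1(\Sigma_g)$. A subspace is called \emph{Lagrangian} if it equals its orthogonal complement.

\begin{definition}
A \emph{realization} of $\Sigma$ is an $\F_p[G]$-module $W$ with an invariant nondegenerate symmetric bilinear form, containing $L$ as a Lagrangian subspace, such that
$$\Sigma_g=\{(\ell',\ell)\in L\oplus L : \ell'=g\ell\}\qquad\text{for all }g\in G.$$
It is \emph{split} if $W=\bV\oplus\bV^*$ for an $\F_p[G]$-module $\bV$, with the standard form $\langle(v,\phi),(v',\phi')\rangle=\phi(v')+\phi'(v)$.
\end{definition}

\begin{proposition}\label{prop:crit}
Let $\Lambda$ be given by \eqref{eq:Lambda}.
\begin{itemize}
\item[(1)] If $\bigcap_g\pr_1(\Sigma_g)=0$ and some $\Lambda$-ring admits a complex categorification, then $\Sigma$ has a realization.
\item[(2)] If $\Sigma$ has a split realization, then a $\Lambda$-ring exists which admits a unitary group-theoretical categorification.
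\end{itemize}
\end{proposition}

\begin{proof}
(1) The categorification inherits the grading, and the hypothesis says that the $S_g$ span $A$. Take for $W$ the group of simple objects of $\mZ$, with the double braiding as bilinear form and the action of the $T_g$. This is a realization by Lemma \ref{lem:center} (2) and (3).

(2) Let $H$ be the projection of $L$ to $\bV$. Since $L$ is Lagrangian and $p$ is odd, there is an alternating form $\beta$ on $H$ with
$$L=\{(v,\phi) : v\in H,\ \phi|_H=\beta(v,\cdot)\}.$$
Let $Q$ be the twisted group algebra of $H$ with commutator form $\beta$, viewed as an algebra in $\VVec_{\bV\rtimes G}$. Let $\mC$ be the category of $Q$-bimodules. It is a group-theoretical fusion category, hence unitary \cite{GHR}. It is faithfully $G$-graded, with $\mC_g$ consisting of the bimodules supported on the coset $\bV g$.

By \cite{Sch}, the functor $w\mapsto w\otimes Q$ is a braided equivalence from the center of $\VVec_{\bV}$ to the center $\mZ$ of $\mC_e$. So $\mZ$ is pointed with group $W=\bV\oplus\bV^*$, and its double braiding is the standard form. As the forgetful functor is surjective, $\mC_e$ is pointed, and its group is a quotient of $W$.

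Let $w=(v,\phi)$. An isomorphism of right modules $w\otimes Q\to Q$ is the left multiplication by a nonzero element of $Q$ of degree $v$, so it exists exactly when $v\in H$. It is also a morphism of left modules exactly when $\phi|_H=\beta(v,\cdot)$; this fixes our sign convention for the commutator form. So the group of $\mC_e$ is $W/L=L^*=A$.

Finally, let $Y$ be an object supported on $\bV g$, and $gw=(gv,g\phi)$. Define $(gw)\otimes Y\to Y\otimes w$ by multiplying the component of $Y$ of degree $xg$, for $x\in\bV$, by the root of unity $(g\phi)(x)$. This isomorphism is natural in $Y$. The identities
$$(g\phi)(x'+x)=(g\phi)(x')+(g\phi)(x),\qquad (g\phi)(x+gx')=(g\phi)(x)+\phi(x')$$
say that it is compatible with tensoring $Y$ by $\VVec_{\bV}$ on the left and on the right, through the half-braidings of $gw$ and $w$ respectively. It therefore induces an isomorphism of $\mC_e$-bimodule functors as in \eqref{eq:Tg}, so $T_g(w)=gw$. By Lemma \ref{lem:center} (3), the Grothendieck ring of $\mC$ is a $\Lambda$-ring.
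\end{proof}

\section{From graphs to avoidance systems}\label{sec:graphs}

From now on $p=11$ and $\F=\F_{11}$.

\begin{definition}
An \emph{avoidance system} of size $n$ consists of an even integer $r$, two lists $(u_a)$ and $(u'_b)$ of at most $n$ vectors, each spanning $\F^r$, and scalars $c_{ab}\in\F$. We require that there are indices $a_1,a_2,b_1,b_2$ with
\begin{equation}\label{eq:norm}
u_{a_1}=u_{a_2},\qquad u'_{b_1}=u'_{b_2},\qquad c_{a_1b_1}-c_{a_1b_2}-c_{a_2b_1}+c_{a_2b_2}\neq0.
\end{equation}
A \emph{solution} is a matrix $X\in M_r(\F)$ such that $u_a^{\top}Xu'_b\ne c_{ab}$ for all $a,b$.
\end{definition}

Condition \eqref{eq:norm} is a normalization, used only in \S\ref{sub:sound}. A system of size $n$ can have about $n^2$ unknowns and conditions, and we need to use nearly all of this capacity. The tool is the classical routing lemma behind rearrangeable networks \cite{Ben}. Let $S$ be a finite set. Call a permutation of $S^D$ \emph{elementary} if there is a coordinate outside of which it changes nothing.

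\begin{lemma}\label{lem:route}
Every permutation $\pi$ of $S^D$ is a product of $2D-1$ elementary permutations, acting successively on the coordinates $1,2,\dots,D,\dots,2,1$. They can be found in time polynomial in $|S|^D$.
\end{lemma}

\begin{proof}
This is clear for $D=1$. For $D>1$, write $\bar x\in S^{D-1}$ for $x$ without its first coordinate. Form a bipartite multigraph on two copies of $S^{D-1}$, with one edge from $\bar x$ to $\overline{\pi(x)}$ for each $x\in S^D$. It is $|S|$-regular, so by K\H{o}nig's theorem it splits into perfect matchings indexed by $S$, computable in polynomial time.

First replace the first coordinate of each $x$ by the index of its matching. Next, for each value of the first coordinate, permute $S^{D-1}$ by the corresponding matching. Last, change the first coordinate to that of $\pi(x)$. The three steps are permutations, and the induction hypothesis applies to the middle one, for all values of the first coordinate simultaneously.
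\end{proof}

\begin{proposition}\label{prop:graph}
Fix $d\ge1$. From a graph $\Delta$ with $\nu$ vertices and maximum degree at most $4$, one can compute in polynomial time an avoidance system of size $O(\nu^{(d+1)/(2d)})$ which has a solution if and only if $\Delta$ is $3$-colorable.
\end{proposition}

\begin{proof}
Let $S$ be a set with $s=\lceil\nu^{1/(2d)}\rceil$ elements, and $Y=S^d$. After adding isolated vertices, we may assume that the vertex set is $Y\times Y$. Split the edges greedily into seven matchings, and regard them as permutations $\pi_1,\dots,\pi_7$ of the vertices. Apply Lemma \ref{lem:route} to $\pi_1,\pi_2\pi_1^{-1},\dots,\pi_7\pi_6^{-1}$. With $h=7(4d-1)$, this gives permutations $\rho_0=\mathrm{id},\rho_1,\dots,\rho_h$ such that each $\rho_t\rho_{t-1}^{-1}$ is elementary, and each $\pi_i$ equals $\rho_{t_i}$ for some $t_i\ge1$.

We index the rows and columns of $X$ by $I=\{0,\dots,h\}\times Y$. Note that $r=|I|$ is even. For a vertex $x$, write $\rho_t(x)=(y_t,y'_t)$, and attach to $x$ the following positions in the matrix:
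\begin{align*}
P_t(x)&=((t,y_t),(t,y'_t)) &&(0\le t\le h),\\
P'_t(x)&=((t,y_t),(t-1,y'_{t-1})) &&(1\le t\le h),\\
P''_t(x)&=((0,y_t),(t,y'_t)) &&(1\le t\le h).
\end{align*}
For fixed $t$, the map $x\mapsto(y_t,y'_{t-1})$ is either $\rho_t$ or $\rho_{t-1}$, because $\rho_t\rho_{t-1}^{-1}$ is elementary. So all these positions are distinct. Consider the following conditions on $X$:
\begin{itemize}
\item[(i)] all entries lie in $\{0,1,2\}$;
\item[(ii)] for all $x$ and $t\ge1$, the entries at consecutive positions of the sequence $P_{t-1}(x),P'_t(x),P_t(x),P''_t(x)$ are equal;
\item[(iii)] for each edge $\{x,x'\}$ of the $i$th matching, the entries at $P''_{t_i}(x)$ and $P_0(x')$ are different.
\end{itemize}
If $X$ satisfies them, its entries at the $P_0(x)$ form a $3$-coloring. Conversely, given a $3$-coloring, put the color of $x$ at all the positions attached to $x$, and $0$ elsewhere.

Call two elements of $I$ \emph{close} if their $Y$-components differ in at most one of the $d$ coordinates. Each condition in (ii) and (iii) compares two entries lying in the same row and in close columns, or in the same column and in close rows. For (iii), this holds because $\rho_{t_i}(x)=x'$. Let $\mathcal U\subset\F^I$ consist of the standard basis vectors $\delta_i$, and the differences $\delta_i-\delta_j$ with $i,j$ distinct and close. Then $|\mathcal U|=O(s^{d+1})$.

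The conditions can be expressed by forbidding at most eight values of $u^\top Xu'$ for each pair $u,u'\in\mathcal U$: the values $3,\dots,10$ for (i), the values $\pm1,\pm2$ for (ii), and the value $0$ for (iii). Let $(u_a)$ list each element of $\mathcal U$ eight times, and let $(u'_b)$ list each element once. Take the forbidden values as the $c_{ab}$, and set all the unused $c_{ab}$ equal to $5$. This adds no restriction, since (i) implies $u^\top Xu'\in\{-4,\dots,4\}$, a set which contains neither $5$ nor $6$ modulo $11$.

Finally, append two copies of some $\delta_i$ to each list. Set all the new scalars equal to $5$, except for one entry of the new $2\times2$ block, which is set to $6$. This ensures \eqref{eq:norm} and does not change the solutions.
\end{proof}

\section{The fusion ring of an avoidance system}\label{sec:ring}

Fix an avoidance system of size $n$. All dimensions, duals and forms below are over $\F$.

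\subsection{Construction}\label{sub:constr}

Let $k$ be minimal with $n_1=(11^k-1)/2\ge n$, and put $n_2=n_1+1$. By repeating vectors together with their scalars, we may assume that $a$ runs over $\Z/n_1$ and $b$ over $\Z/n_2$. The group $\Gamma=\Z/n_1\times\Z/n_2$ is cyclic of order $(q-1)/4$, where $q=11^{2k}$. We write it multiplicatively, and choose an injective homomorphism $\chi:\Gamma\to\F_q^\times$.

Let $E=\F_q^{n_1}$ and $E'=\F_q^{n_2}$, with standard $\F_q$-bases $(e_a)$ and $(e'_b)$. The group $\Gamma$ acts on $M=E\oplus E'$ by shifting the indices. Let
$$V=E\oplus E'\oplus M^*,$$
where $\Gamma$ acts on the last summand by the twisted rule $(\gamma\xi)(x)=\xi(\chi(\gamma)\gamma^{-1}x)$. Then
\begin{equation}\label{eq:dim}
\dim V=4k(n_1+n_2)=O(n\log n).
\end{equation}
Let $P=\F e_0\oplus\F e'_0$. Its translates $\gamma P$ are exactly the planes $\F e_a\oplus\F e'_b$.

Choose $\F$-linear maps $u:E\to\F^r$ and $u':E'\to\F^r$, and an $\F$-bilinear map $c:E\times E'\to\F$, with
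$$u(e_a)=u_a,\qquad u'(e'_b)=u'_b,\qquad c(e_a,e'_b)=c_{ab}.$$
For $v=(x,x',\xi)$ and $w=(y,y',\xi')$ in $V$, define the alternating form
$$\psi_0(v,w)=-c(x,y')+c(y,x')+\xi(y+y')-\xi'(x+x').$$

For a subspace $H\subseteq V$, let $H^\perp\subseteq V^*$ be its annihilator. We use five Lagrangian subspaces of $V\oplus V^*$:
$$L_0=V^*,\qquad L_1=V,\qquad L_2=E\oplus E^\perp,\qquad L_3=E'\oplus E'^\perp,\qquad L_4=P\oplus P^\perp.$$
We also use a sixth space $L_5$, which is an abstract copy of $V$. It plays the role of a Lagrangian subspace in an unknown position, of which we prescribe only the intersections with the translates of all six spaces. Define subspaces $\Sigma_{ij}(\gamma)\subseteq L_i\oplus L_j$, for $\gamma\in\Gamma$, by
\begin{align*}
\Sigma_{ij}(\gamma)&=\{(\ell',\ell)\in L_i\oplus L_j : \ell'=\gamma\ell\}\qquad(0\le i,j\le4),\\
\Sigma_{50}(\gamma)&=\Sigma_{51}(\gamma)=\Sigma_{54}(\gamma)=0,\\
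\Sigma_{52}(\gamma)&=\{(x,\ \gamma^{-1}(x,\psi_0(x,\cdot))) : x\in\ker u\},\\
\Sigma_{53}(\gamma)&=\{(x',\ \gamma^{-1}(x',\psi_0(x',\cdot))) : x'\in\ker u'\},\\
\Sigma_{j5}(\gamma)&=\{(\ell',\ell) : (\ell,\ell')\in\Sigma_{5j}(\gamma^{-1})\}\qquad(0\le j\le4).
\end{align*}
Let $\Sigma_{55}(1)$ be the diagonal, and $\Sigma_{55}(\gamma)=0$ for $\gamma\neq1$. The definitions of $\Sigma_{52}$ and $\Sigma_{53}$ make sense because $L_2,L_3$ are $\Gamma$-stable, and $\psi_0$ vanishes on $E\times E$ and on $E'\times E'$.

Now regard the indices as elements of $\Z/6$, and put
$$G=\Gamma\times(\{\pm1\}^{6}\rtimes\Z/6),\qquad L=\bigoplus_{i\in\Z/6}L_i,\qquad A=L^*.$$
The group law is such that $g=(\gamma,\varepsilon,t)$ acts on the sixth power of any $\Gamma$-module by $(gw)_i=\varepsilon_i\gamma w_{i-t}$. Define
$$\Sigma_g=\{(\ell',\ell)\in L\oplus L : (\varepsilon_i\ell'_i,\ell_{i-t})\in\Sigma_{i,i-t}(\gamma)\text{ for all }i\},$$
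and let $\Lambda$ be given by \eqref{eq:Lambda}. None of these data depends on a solution of the system.

\begin{lemma}\label{lem:hyp}
The element $\zeta=(1,(-1,\dots,-1),0)$ is a central involution of $G$ with $\Lambda_\zeta=\{(a,-a):a\in A\}$. Moreover $\bigcap_g\pr_1(\Sigma_g)=0$.
\end{lemma}

\begin{proof}
Each $\Sigma_{ii}(1)$ is the diagonal, so $\Sigma_\zeta=\{(-\ell,\ell):\ell\in L\}$. This gives the first assertion. Let $\ell'$ lie in the intersection. Taking $g=(1,1,t)$ with $t=i$ and $t=i-1$, we get $\ell'_i\in\pr_1\Sigma_{i0}(1)\cap\pr_1\Sigma_{i1}(1)$. For $i\le4$ this space is $L_i\cap V^*\cap V=0$, and for $i=5$ it is zero by definition.
\end{proof}

\subsection{From a solution to a realization}

\begin{proposition}\label{prop:complete}
If the avoidance system has a solution, then $\Sigma$ has a split realization.
\end{proposition}

\begin{proof}
Let $X$ be a solution. As $r$ is even, there is a nondegenerate alternating form $J$ on $\F^r$. For $v=(x,x',\xi)$ and $w=(y,y',\xi')$, put
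$$\psi(v,w)=\psi_0(v,w)+J(u(x),u(y))+J(u'(x'),u'(y'))+u(x)^\top Xu'(y')-u(y)^\top Xu'(x').$$
This form is alternating, so $v\mapsto(v,\psi(v,\cdot))$ embeds $L_5$ in $V\oplus V^*$ as a Lagrangian subspace. We claim that, for this embedding,
$$\Sigma_{ij}(\gamma)=\{(\ell',\ell)\in L_i\oplus L_j:\ell'=\gamma\ell\}\qquad\text{for all }i,j,\gamma.$$
It is enough to treat $i=5$. Note that $(v,\psi(v,\cdot))$ lies in $H\oplus H^\perp$ if and only if $v$ lies in the radical of $\psi|_{H\times H}$.

\begin{itemize}
\item $j=0$. A graph meets $V^*$ trivially.
\item $j=1$. The form $\psi$ vanishes on $M^*\times M^*$ and pairs $M^*$ perfectly with $M$. So it is nondegenerate, and $L_5\cap V=0$.
\item $j=2,3$. On $E$ the form $\psi$ is $J(u(\cdot),u(\cdot))$. Its radical is $\ker u$, because $u$ is surjective. For $x\in\ker u$ we have $\psi(x,\cdot)=\psi_0(x,\cdot)$ on all of $V$. This gives $\Sigma_{52}(\gamma)$, and the case of $E'$ is the same.
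\item $j=4$. We have $\gamma L_4=\gamma P\oplus(\gamma P)^\perp$, with $\gamma P=\F e_a\oplus\F e'_b$ for some $a,b$. Since $\psi(e_a,e'_b)=u_a^\top Xu'_b-c_{ab}\ne0$, the form $\psi$ is nondegenerate on $\gamma P$. So $L_5\cap\gamma L_4=0$.
\item $j=5$. Let $\gamma\ne1$. Then $\gamma L_5$ is the graph of $\gamma\psi=\psi(\gamma^{-1}\cdot,\gamma^{-1}\cdot)$. The form $\psi-\gamma\psi$ vanishes on $M^*\times M^*$, and pairs $\xi\in M^*$ with $y\in M$ by $\xi((1-\chi(\gamma)^{-1})y)$. This pairing is perfect because $\chi(\gamma)\neq1$. So $\psi-\gamma\psi$ is nondegenerate, and $L_5\cap\gamma L_5=0$.
\end{itemize}

This proves the claim. Hence $L=\bigoplus_iL_i\subseteq(V\oplus V^*)^6$ is a split realization, with $\bV=V^6$.
\end{proof}

\subsection{From a realization to a solution}\label{sub:sound}

\begin{proposition}\label{prop:sound}
If $\Sigma$ has a realization, then the avoidance system has a solution.
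\end{proposition}

\begin{proof}
Let $W\supseteq L$ be a realization.

\emph{Step 1: separating the six spaces.} Since each $\Sigma_{ii}(1)$ is the diagonal, the subgroup $\{\pm1\}^6$ preserves $L$, and acts on $L_i$ by the character $\varepsilon\mapsto\varepsilon_i$. It acts on $W/L\simeq L^*$ by the same six characters. As $p$ is odd, $W$ is the orthogonal direct sum of the six corresponding eigenspaces $W_i$. Each $W_i$ is $\Gamma$-stable, has dimension $2\dim V$, and contains $L_i$ as a Lagrangian subspace.

The element $\sigma=(1,1,1)\in G$, with trivial $\Gamma$-component and trivial signs, commutes with $\Gamma$ and maps $W_i$ isometrically onto $W_{i+1}$. So $\iota_i=\sigma^{-i}|_{L_i}$ embeds $L_i$ in $W_0$ as a Lagrangian subspace. For $\ell'\in L_i$ and $\ell\in L_j$, the definition of $\Sigma_g$ with $g=\gamma\sigma^{i-j}$ gives
\begin{equation}\label{eq:config}
\iota_i(\ell')=\gamma\iota_j(\ell)\iff(\ell',\ell)\in\Sigma_{ij}(\gamma).
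\end{equation}

\emph{Step 2: the first five spaces.} By \eqref{eq:config}, the maps $\iota_0,\iota_1$ are $\Gamma$-equivariant, and their images meet trivially. We use them to identify $W_0$ with the $\Gamma$-module $V\oplus V^*$. The form of $W_0$ need not be the standard one, but both summands are Lagrangian. So it is
$$\langle(v,\phi),(v',\phi')\rangle=\phi(Tv')+\phi'(Tv)$$
for some $\Gamma$-equivariant automorphism $T$ of $V$.

Each of $L_2,L_3,L_4$ is the sum of its intersections with $V$ and $V^*$. So by \eqref{eq:config}, the maps $\iota_2,\iota_3,\iota_4$ are the inclusions. Thus $H\oplus H^\perp$ is isotropic for $H=E,E',P$, which means that $T$ preserves $E$, $E'$ and $P$. It then preserves the lines $E\cap P=\F e_0$ and $E'\cap P=\F e'_0$. By equivariance, there are $\mu,\lambda\in\F^\times$ with
$$Te_a=\mu e_a,\qquad Te'_b=\lambda e'_b\qquad\text{for all }a,b.$$

\emph{Step 3: the sixth space.} Since $\Sigma_{50}(1)=0$, the space $\iota_5(L_5)$ is the graph of a linear map $\theta:V\to V^*$. It is isotropic, so the form
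$$\omega(v,w)=\theta(v)(Tw)$$
is alternating. By \eqref{eq:config} for $\Sigma_{52}(1)$ and $\Sigma_{53}(1)$, we have $\theta(v)=\psi_0(v,\cdot)$ for $v\in\ker u$ and for $v\in\ker u'$. Let $E_0$ and $E'_0$ be the $\F$-spans of the $e_a$ and of the $e'_b$. For $x\in E_0$ and $x'\in E'_0$ we obtain
\begin{align*}
\omega(x,x')&=\lambda\,\psi_0(x,x')=-\lambda\,c(x,x')&&\text{if }u(x)=0,\\
\omega(x,x')&=-\mu\,\psi_0(x',x)=-\mu\,c(x,x')&&\text{if }u'(x')=0.
\end{align*}
Take $x=e_{a_1}-e_{a_2}$ and $x'=e'_{b_1}-e'_{b_2}$ as in \eqref{eq:norm}. Both formulas apply and $c(x,x')\neq0$, so $\lambda=\mu$. The bilinear map $\lambda^{-1}\omega+c$ on $E_0\times E'_0$ therefore factors through $u\times u'$. In other words, there is $X\in M_r(\F)$ with
$$\lambda^{-1}\omega(e_a,e'_b)=u_a^\top Xu'_b-c_{ab}\qquad\text{for all }a,b.$$

Suppose that the right-hand side vanishes for some $a,b$, and choose $\gamma$ with $\gamma P=\F e_a\oplus\F e'_b$. Then $\omega(e_a,e'_b)=\omega(e_a,e_a)=0$. As $e_a$ and $e'_b$ are eigenvectors of $T$, the functional $\theta(e_a)$ vanishes on $\gamma P$. So $(e_a,\theta(e_a))$ is a nonzero element of $\iota_5(L_5)\cap\gamma L_4$, which contradicts $\Sigma_{54}(\gamma)=0$. Hence $X$ is a solution.
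\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:reduction}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose $d$ with $1/(2d)<\epsilon$. Given $\Delta$, compute the avoidance system of Proposition \ref{prop:graph}, of size $n=O(\nu^{1/2+1/(2d)})$, and then the data $G$, $A$, $\Lambda$ of \S\ref{sub:constr}. By \eqref{eq:dim},
$$N=|G||A|=384\,n_1n_2\cdot11^{6\dim V}=\exp(O(n\log n))=\exp(O(\nu^{1/2+\epsilon})).$$
By Lemmas \ref{lem:unique} and \ref{lem:hyp}, we can decide in time polynomial in $N$ whether a $\Lambda$-ring exists. If there is none, we report that $\Delta$ is not $3$-colorable. Otherwise we output the unique $\Lambda$-ring $R$, which has $\FPdim(R)=N$.

Suppose that $\Delta$ is $3$-colorable. Then the avoidance system has a solution, so $\Sigma$ has a split realization by Proposition \ref{prop:complete}. By Proposition \ref{prop:crit} (2), there is a $\Lambda$-ring with a unitary group-theoretical categorification, and by uniqueness it is $R$. This shows that a negative report is always correct, and that (a) implies (c). Clearly (c) implies (b).

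If (b) holds, then $\Sigma$ has a realization by Lemma \ref{lem:hyp} and Proposition \ref{prop:crit} (1). So the avoidance system has a solution by Proposition \ref{prop:sound}, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under ETH, the $3$-colorability of graphs with $\nu$ vertices and maximum degree at most $4$ cannot be decided in time $2^{o(\nu)}$. This is a consequence of the sparsification lemma \cite{IPZ}; see \cite{CFG}.

Suppose that an algorithm as in the statement exists. Choose $\epsilon>0$ with $(1/2+\epsilon)(2-\eta)<1$, and run the algorithm on the ring of Theorem \ref{thm:reduction}. This decides $3$-colorability in time $\exp(O(\nu^{(1/2+\epsilon)(2-\eta)}))=2^{o(\nu)}$, a contradiction. The existence of a pivotal, spherical, unitary or group-theoretical categorification follows from (c) and implies (b), so the same proof applies to these four problems.
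\end{proof}

\section{Observations and questions}\label{sec:OQ}

\subsection{Incompleteness of efficient criteria}

Call a property of fusion rings a \emph{unitary criterion} if it holds for the Grothendieck ring of every unitary fusion category. Every necessary condition for complex categorification is one, and so is any finite conjunction of unitary criteria.

\begin{corollary}
Assume ETH. For every unitary criterion which can be checked in time polynomial in $N$, infinitely many fusion rings satisfy it without admitting any complex categorification. They can be taken to be graded extensions of group rings of elementary abelian $11$-groups.
\end{corollary}

\begin{proof}
Suppose that only finitely many of the rings produced by Theorem \ref{thm:reduction}, with $\epsilon=1/4$, satisfy the criterion without being categorifiable. Then the criterion, together with this finite list, decides (b) for all those rings in time polynomial in $N$. This contradicts ETH as in \S\ref{sub:proof}.
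\end{proof}

To exclude polynomial time, much less than ETH is needed. It is enough that, for a single $\epsilon>0$, the $3$-colorability of graphs of maximum degree $4$ cannot be decided in time $\exp(O(\nu^{1/2+\epsilon}))$.

\subsection{The exact complexity}

The exponent $2$ in Theorem \ref{thm:main} is the limit of our construction, since a bilinear form on $V$ is described by $O((\log N)^2)$ bits. We do not obtain $\mathsf{NP}$-hardness, and we have no matching upper bound.

\begin{question}
Can the categorification problem be solved in time $\exp((\log N)^{O(1)})$?
\end{question}

\subsection{Commutativity and multiplicity one}

The rings above are noncommutative, and their multiplicities are unbounded.

\begin{question}
Does Theorem \ref{thm:main} hold for commutative fusion rings? For fusion rings of multiplicity one?
\end{question}

\end{document}
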